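\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\dv}{\operatorname{div}_k}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the instability of compressible\\
Poiseuille-type flow, at every Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Yang and Z.~Zhang showed that concave shear flows of an isentropic fluid in a
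channel are linearly unstable at high Reynolds number if the Mach number is below
$1/\sqrt3$. We give a short proof of their theorem, which uses no approximate
solutions, no Rayleigh equation and no iteration. After a change of unknown due to
Dietert and G\'erard-Varet, one energy estimate for a scalar second order operator
controls the whole system, and the dispersion relation follows by passing to the
limit. The proof applies to every Mach number, and concavity of the profile is
replaced by positivity.
\end{abstract}

\section{Introduction}

A shear flow that is stable in an ideal fluid can be destabilized by a small
viscosity. The growing modes are the Tollmien--Schlichting waves, whose formal theory
is described in \cite{DR,Lin}. For incompressible fluids they were constructed
rigorously by Grenier--Guo--Nguyen \cite{GGN1,GGN2}, who solved the Orr--Sommerfeld
equation by inverting the Rayleigh and Airy operators in turn. Refinements of that
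iteration now reach the neutral curve, see Chen--Wu--Zhang \cite{CWZ} for boundary
layers and Li--Wang--Zhang \cite{LWZ} for plane Poiseuille flow.

In a compressible fluid the velocity has no stream function. T.~Yang and Z.~Zhang
\cite{TYZ} dealt with this for boundary layers by a quasi-compressible--Stokes
iteration, and Masmoudi--Wang--Wu--Zhang \cite{MWWZ} covered the whole subsonic range.
In a channel, A.~Yang and Z.~Zhang \cite{AYZ} used the iteration of \cite{TYZ} to prove
instability of concave profiles for Mach numbers below $1/\sqrt3$. An instability of
another kind, which needs a large enough Mach number, was found by Kagei--Nishida
\cite{KN}. Numerical and formal results of Deka--Tomar--Kumaran \cite{DTK}, for a heat
conducting gas, indicate that the Tollmien--Schlichting mode of a channel persists at
all Mach numbers.

The purpose of this paper is to give an elementary proof of the theorem of \cite{AYZ}.
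The fluid fills $\mathbb R\times(-1,1)$ and obeys
\begin{equation*}
\left\{\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho\vec u)=0,\\
&\rho(\pa_t\vec u+\vec u\cdot\nabla\vec u)+\nabla P(\rho)
 =\eps\Delta\vec u+\lambda\eps\nabla(\nabla\cdot\vec u)+\rho\vec F,
 \qquad \vec u|_{y=\pm1}=0,
\end{aligned}\right.
\end{equation*}
where $\lambda\ge0$ and $0<\eps\ll1$. The force $\vec F=(-\eps U'',0)$ maintains the
steady flow $\rho=1$, $\vec u=(U(y),0)$. We assume that $U\in C^3([-1,1])$ and
\begin{equation}\label{as}
U(\pm1)=0,\qquad U>0\ \text{ in }(-1,1),\qquad s_-:=U'(-1)>0,\qquad s_+:=-U'(1)>0.
\end{equation}
The smooth profiles of \cite{AYZ} satisfy the same conditions at the walls and have
$U''<0$ in $(-1,1)$, so they satisfy \eqref{as}.

Let $m=P'(1)^{-1/2}$ be the Mach number. A normal mode $e^{ik(x-ct)}(\rho,u,v)(y)$
solves the linearized equations if and only if
\begin{equation}\label{ev}
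\left\{\begin{aligned}
&ik(U-c)\rho+\dv(u,v)=0,\\
&-\eps\Delta_ku-\lambda ik\eps\dv(u,v)+ik(U-c)u+(ikm^{-2}+\eps U'')\rho+U'v=0,\\
&-\eps\Delta_kv-\lambda\eps\pa_y\dv(u,v)+ik(U-c)v+m^{-2}\pa_y\rho=0,
\end{aligned}\right.
\end{equation}
where $\Delta_k=\pa_y^2-k^2$ and $\dv(u,v)=iku+\pa_yv$, and
\begin{equation}\label{ns}
u(\pm1)=v(\pm1)=0.
\end{equation}
For $k>0$ the mode grows when $\im c>0$. Put
\[
S=s_++s_-,\qquad J=\int_{-1}^1U^2\dd y .
\]

\begin{theorem}\label{thm}
Let $U$ satisfy \eqref{as}. There is $T_*>0$, depending only on $U$, with the following
property. Let $T\ge T_*$, $m>0$ and $\lambda\ge0$. For all sufficiently small $\eps>0$,
the problem \eqref{ev}--\eqref{ns} with $k=T\eps^{1/7}$ has a nonzero solution
$(\rho,u,v)\in C^1\times C^2\times C^2$ for some $c$ with $\im c\approx\eps^{2/7}$.
More precisely,
\begin{equation}\label{cas}
\left|\eps^{-\frac27}c-\frac JS\,T^2
-e^{\frac{\pi i}4}\,\frac{s_+^2+s_-^2}{\sqrt{SJ}}\,T^{-\frac32}\right|
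\le\frac SJ\,T^{-\frac83}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{AYZ} is the case $m<1/\sqrt3$, $U''<0$. There these two conditions
give a sign to an energy estimate for a compressible Orr--Sommerfeld equation, whose
derivation involves division by $1-m^2(U-c)^2$. We never divide by this quantity. The
density is smaller than the tangential velocity by a factor $\eps^{2/7}$, and every
term containing $m$ will be an error term.
\end{remark}

\begin{remark}
For $U=1-y^2$ the two coefficients on the left of \eqref{cas} are $4/15$ and
$\sqrt{15}$, in agreement with the incompressible relation recalled in
\cite[Section 2.3]{LWZ}. The approximate root in \cite[Section 4]{AYZ} has
$s_\pm^{3/2}$ where we have $s_\pm^2$. This constant plays no role in the statement of
their theorem.
\end{remark}

Let us describe the proof. Let $\CA=U-c+i(\eps/k)\Delta_k$ be the Airy operator. We
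write $v=-ik\CA\xi$ and $u=q+U'\xi$. Up to small terms, the first two equations of
\eqref{ev} become
\[
\CA\xi'=q,\qquad \CA q=-m^{-2}\rho,
\]
with Neumann conditions for $\xi'$ and Dirichlet conditions for $q$. This substitution,
together with the boundary condition $\xi=0$, was introduced by Dietert and
G\'erard-Varet \cite{DG} to prove Gevrey well-posedness of the Prandtl equation. Our
observation is that it makes the present eigenvalue problem essentially triangular. Two
applications of an energy estimate for $\CA$ bound $q$ and $\xi$ by the pressure, and
show that $\xi$ is almost constant away from the walls. The third equation then gives the
pressure by one integration. Finally, the variation of $\xi$ across each boundary layer
is found from a limit problem on the half line, which is solved by the Airy function.
The result is the classical lower branch dispersion relation, cf.\ \cite{DR,Lin}. As in
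\cite{AYZ}, and earlier in \cite{DDGM}, a root is located by counting zeros of a
holomorphic function. Since \eqref{ev} is a system of ordinary differential equations,
a priori estimates are all that is needed for existence. Apart from textbook analysis,
we quote only the leading asymptotics of $\Ai$ and $\Bi$.

Section 2 contains the change of unknowns and the energy estimate. Section 3 describes
the solutions for small viscosity, and Section 4 solves the dispersion relation. The
computation with Airy functions is in the Appendix.

\medskip
{\it Regime of parameters:} We set
\[
k=T\eps^{\frac17},\qquad h=T^{-\frac13}\eps^{\frac27},\qquad K=T^{\frac73},\qquad
c=h\zeta,\qquad\text{so that}\quad \eps=kh^3,\quad k^2=Kh.
\]
The rescaled wave speed $\zeta$ ranges over the closed disk
\begin{equation}\label{disk}
D=\{|\zeta-\zeta_0|\le R^{-1}\},\qquad
\zeta_0=R+e^{\frac{\pi i}4}\,\frac{s_+^2+s_-^2}{S}\,R^{-\frac12},\qquad R=\frac{KJ}S .
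\end{equation}
We take $T_*$ so large that, for $T\ge T_*$, the disk $D$ lies in $\{\im\zeta>0\}$ and in
the regions given by Lemma \ref{airy}(2) for $s=s_\pm$. It will be enlarged once more in
Section 4. The number $T$ is kept fixed while $h\to0$.

\medskip
{\it Notations:} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(-1,1)$
and $L^\infty(-1,1)$. Unless stated otherwise, the constants $C$ and those in $O(\cdot)$
may depend on $U,T,m,\lambda$, but not on $h$, on $\zeta\in D$ or on the solution
considered. The same holds for the threshold in ``$h$ small''. We write $a\approx b$ if
$C^{-1}b\le a\le Cb$.

\section{Reduction to the Airy operator}

\subsection{New unknowns}
Let $W=U-h\zeta$ and $\CA=W+ih^3\Delta_k$, so that $ik\CA=ik(U-c)-\eps\Delta_k$. By the
Leibniz rule,
\begin{equation}\label{comm}
(\CA f)'=\CA f'+U'f,\qquad \CA(U'f)=U'\CA f+ih^3(2U''f'+U'''f).
\end{equation}
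We look for a solution of \eqref{ev} of the form
\begin{equation}\label{sub}
\rho=m^2hp,\qquad u=q+U'\xi,\qquad v=-ik\CA\xi .
\end{equation}
Divide the three equations of \eqref{ev} by $ik$, $ik$ and $h$ respectively, and use the
first to replace $\dv(u,v)$ by $-ikW\rho$ in the other two. They become
\[
(\CA\xi)'=u+W\rho,\qquad \CA u-U'\CA\xi+hbp=0,\qquad
p'+K\CA^2\xi+i\lambda Kh^3(W\rho)'=0,
\]
where $b=1+im^2h^3(\lambda k^2W-U'')=1+O(h^3)$. The first of these equations gives
$\CA^2\xi=(W-ih^3k^2)\CA\xi+ih^3(u+W\rho)'$. Using this and \eqref{comm}, we arrive at the
equivalent system
\begin{align}
\CA\xi'&=q+m^2hWp,\label{e1}\\
\CA q&=-hbp-ih^3(2U''\xi'+U'''\xi),\label{e2}\\
\sigma'&=-K(W-ih^3k^2)\CA\xi,\label{e3}
\end{align}
in which
\begin{equation}\label{sig}
\sigma=p+iKh^3\big(q+U'\xi+(1+\lambda)m^2hWp\big).
\end{equation}

For small $h$, \eqref{sig} can be solved for $p$. Then \eqref{e1}--\eqref{e3} is a linear
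first order system for
\[
Y=(\xi,\xi',\xi'',q,q',\sigma)\in\mathbb C^6,
\]
whose coefficients are continuous in $(y,\zeta)$ and holomorphic in $\zeta$ near $D$. Its
solutions have $\xi\in C^3$, $q\in C^2$ and $p\in C^1$. Since $(\CA\xi)'=u+W\rho\in C^1$,
each of them defines by \eqref{sub} a solution of \eqref{ev} in
$C^1\times C^2\times C^2$.

We call a solution $(\xi,q,p)$ of \eqref{e1}--\eqref{sig} {\it admissible} if it satisfies
the five conditions
\begin{equation}\label{bc}
q(\pm1)=0,\qquad \xi''(\pm1)=0,\qquad \xi(-1)=0 .
\end{equation}
At a point where $q=\xi=\xi''=0$, \eqref{sub} gives $u=v=0$. Hence an admissible solution
satisfies all four conditions \eqref{ns} as soon as $\xi(1)=0$.

\subsection{Energy estimate}
Let $w=U+h$. By \eqref{as} we have $w\ge h$ and $w\approx h+1-|y|$. Therefore
\begin{equation}\label{w}
\left|\int_0^yw^{-2}\right|\le\frac C{w(y)},\qquad \|w^{-1}\|\le Ch^{-\frac12}.
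\end{equation}
Estimates of the following type are standard in boundary layer theory, cf.\ \cite{GMM}.

\begin{lemma}\label{energy}
Let $\zeta\in D$ and $f\in C^2([-1,1])$. If $f(\pm1)=0$ or $f'(\pm1)=0$, then
\begin{equation}\label{en1}
\|wf\|+h^2\|f'\|\le C\|\CA f\|.
\end{equation}
If $f(\pm1)=0$, then also
\begin{equation}\label{en2}
\|f\|\le C\|w^{-1}\CA f\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\CA f$. Integrating by parts in $\int F\bar f$ and taking the imaginary part, we get
\[
h\im\zeta\,\|f\|^2+h^3\|f'\|^2\le\|F\|\|f\|.
\]
Since $\im\zeta$ has a positive minimum on $D$, this gives $h\|f\|+h^2\|f'\|\le C\|F\|$.
In the same way, the real part of $\int FU\bar f$ gives
\[
\|Uf\|^2\le\big(\|F\|+h|\zeta|\|f\|\big)\|Uf\|+h^3\|U'\|_\infty\|f'\|\|f\|
\le C\|F\|\|Uf\|+C\|F\|^2 .
\]
Thus $\|Uf\|\le C\|F\|$, and \eqref{en1} follows.

By \eqref{en1} the Dirichlet problem for $\CA$ has trivial kernel, so there is $g\in C^2$
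with $\CA g=\bar f$ and $g(\pm1)=0$. If $f(\pm1)=0$, two integrations by parts and
\eqref{en1} for $g$ yield
\[
\|f\|^2=\int_{-1}^1f\,\CA g=\int_{-1}^1gF\le\|wg\|\|w^{-1}F\|\le C\|f\|\|w^{-1}F\|.
\qedhere
\]
\end{proof}

\section{Control of admissible solutions}

Let $Z_\pm(\zeta)$ be the function $Z(\zeta)$ of Lemma \ref{airy} for $s=s_\pm$. It does not
depend on $h$ and is holomorphic near $D$. This section is devoted to the following
statement.

\begin{proposition}\label{main}
Let $h$ be small. An admissible solution with $p\equiv0$ vanishes identically. Admissible
solutions with $\|p\|_\infty\le1$ satisfy
\begin{gather}
p(y)=p(-1)-K\xi(0)\int_{-1}^yU^2+O(h^{\frac12}),\qquad -1\le y\le1,\label{core}\\
p(-1)=Z_-(\zeta)\,\xi(0)+o(1),\qquad
p(1)=Z_+(\zeta)\big(\xi(1)-\xi(0)\big)+o(1).\label{wall}
\end{gather}
Here $o(1)\to0$ as $h\to0$, uniformly over $\zeta\in D$ and over all such solutions.
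\end{proposition}

\subsection{The interior of the channel}
Consider an admissible solution with $\|p\|_\infty\le1$. Since $\xi(-1)=0$, we have
$\|\xi\|\le2\|\xi'\|\le2h^{-1}\|w\xi'\|$. By \eqref{bc} we may apply \eqref{en2} to $q$ and
\eqref{en1} to $\xi'$. With \eqref{e2}, \eqref{e1} and \eqref{w}, this gives
\begin{align*}
\|q\|&\le Ch\|w^{-1}\|+Ch^2\big(\|\xi'\|+\|\xi\|\big)\le Ch^{\frac12}+Ch\|w\xi'\|,\\
\|w\xi'\|+h^2\|\xi''\|&\le C\|q\|+Ch .
\end{align*}
For small $h$ we conclude that
\begin{equation}\label{ap}
\|q\|+\|w\xi'\|+h^2\|\xi''\|\le Ch^{\frac12}.
\end{equation}
If $p\equiv0$, then \eqref{ap} holds for every multiple of the solution, so $q=\xi'=0$ and
hence $\xi=0$. This proves the first assertion of the proposition.

By the Cauchy--Schwarz inequality, \eqref{w} and \eqref{ap},
\[
|\xi(y)-\xi(0)|\le C\big(h/w(y)\big)^{\frac12}.
\]
As $\xi(-1)=0$ and $w\ge\max(h,U)$, it follows that $\|\xi\|_\infty\le C$ and
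$\|U\xi-U\xi(0)\|_\infty\le Ch^{1/2}$. Together with $h^3\|\xi''\|\le Ch^{3/2}$, these
bounds show that $\|\CA\xi-U\xi(0)\|\le Ch^{1/2}$. Thus \eqref{e3} yields
\[
\|\sigma'+K\xi(0)U^2\|\le Ch^{\frac12}.
\]
Integrating, we obtain \eqref{core} with $\sigma$ in place of $p$. Finally, \eqref{e2} and
\eqref{ap} give $\|\CA q\|\le Ch$, so $\|q\|_\infty\le C\|q'\|\le Ch^{-1}$ by \eqref{en1}.
Hence $\|\sigma-p\|_\infty\le Ch^2$ by \eqref{sig}, and \eqref{core} is proved.

\subsection{Boundary layers}
We now prove \eqref{wall}. Take any sequence $h\to0$, with corresponding $\zeta\in D$ and
admissible solutions such that $\|p\|_\infty\le1$. It suffices to show that the errors in
\eqref{wall} tend to zero along a subsequence. We begin with the lower wall and write
$s=s_-$. We may assume that $\zeta\to\zeta_*\in D$ and $p(-1)\to p_*$.

\medskip
{\it Step 1. Passage to the limit.} For $0\le z\le1/h$ put $y=-1+hz$ and
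\[
Q_h(z)=q(y),\qquad G_h(z)=h\xi'(y),\qquad V_h(z)=h^{-1}U(y)-\zeta-ih^2k^2 .
\]
Since $w(y)\approx h(1+z)$, the bound \eqref{ap} implies
\begin{equation}\label{tight}
\int_0^{1/h}\big(|Q_h|^2+(1+z)^2|G_h|^2\big)\dd z\le C .
\end{equation}
In the new variable $\CA=h(i\pa_z^2+V_h)$. Hence \eqref{e1}, \eqref{e2} and \eqref{bc} give
\begin{gather*}
iG_h''+V_hG_h=Q_h+O(h),\qquad iQ_h''+V_hQ_h=-p(y)-2ihU''(y)G_h+O(h^2),\\
Q_h(0)=G_h'(0)=0 .
\end{gather*}
On each interval $0\le z\le L$ we have $V_h\to sz-\zeta_*$ uniformly, and $p(y)\to p_*$
uniformly by \eqref{core}. The equations and \eqref{tight} therefore bound $Q_h$ and $G_h$
in $H^2(0,L)$. Along a subsequence they converge in $C^1([0,L])$ for every $L$. With
$\CB=i\pa_z^2+sz-\zeta_*$, the limits satisfy
\begin{equation}\label{lim}
\CB G=Q,\qquad \CB Q=-p_*,\qquad Q(0)=G'(0)=0,\qquad Q,\ (1+z)G\in L^2(0,\infty).
\end{equation}
In particular they are smooth. By \eqref{tight}, $\int_L^{1/h}|G_h|\le CL^{-1/2}$, and so
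\begin{equation}\label{jump}
\xi(0)=\xi(0)-\xi(-1)=\int_0^{1/h}G_h\dd z\longrightarrow\int_0^\infty G\dd z .
\end{equation}

{\it Step 2. The limit problem.} Let $\Omega=Q'+sG$. Differentiating $\CB Q=-p_*$ gives
$\CB Q'=-sQ$, and hence $\CB\Omega=0$. Next, $Q''=i\big(p_*+(sz-\zeta_*)Q\big)$. By
\eqref{lim}, this implies
\[
\Omega'(0)=Q''(0)=ip_*\qquad\text{and}\qquad |Q'(z)|\le C(1+z)^{\frac32}.
\]
Thus $(1+z)^{-3}\Omega\in L^2(0,\infty)$, and Lemma \ref{airy}(1) shows that $\Omega$ is a
multiple of the decaying solution $\theta$. It follows that $Q(z)=\int_0^z(\Omega-sG)$ has a
limit as $z\to\infty$. This limit is zero because $Q\in L^2$, so
$\int_0^\infty\Omega=s\int_0^\infty G$. By the definition \eqref{Z} of $Z$,
\[
p_*=-i\Omega'(0)=\frac{Z_-(\zeta_*)}s\int_0^\infty\Omega\dd z
=Z_-(\zeta_*)\int_0^\infty G\dd z .
\]
In view of \eqref{jump}, this says that $p(-1)-Z_-(\zeta)\xi(0)\to0$.

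\medskip
At the upper wall take $y=1-hz$, $s=s_+$ and $p_*=\lim p(1)$, and define $Q_h,G_h,V_h$ by the
same formulas. The equations and bounds are unchanged, and now
$\int_0^{1/h}G_h\dd z=\xi(1)-\xi(0)$. This gives the second relation in \eqref{wall}, and
Proposition \ref{main} is proved. \qed

\section{Dispersion relation}

It remains to choose $\zeta$ so that $\xi(1)=0$. We first show that this is a holomorphic
equation, and identify its limit.

\begin{proposition}\label{disp}
For small $h$ and every $\zeta\in D$ there is exactly one admissible solution with
$\xi(0)=1$. The function $I_h(\zeta)=\xi(1)$ is holomorphic near $D$, and as $h\to0$,
\begin{equation}\label{conv}
Z_+I_h\longrightarrow Z_++Z_--KJ\qquad\text{uniformly on }D .
\end{equation}
\end{proposition}

\begin{proof}
For an admissible solution with $\|p\|_\infty=1$, \eqref{core} and the first relation in
\eqref{wall} give $1\le C|\xi(0)|+o(1)$. By homogeneity, for small $h$ every admissible
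solution satisfies
\begin{equation}\label{px}
\|p\|_\infty\le C|\xi(0)| .
\end{equation}
So if $\xi(0)=0$, then $p\equiv0$ and the solution vanishes by Proposition \ref{main}. In
other words, the linear map
\[
\mathbb C^6\ni Y(0)\longmapsto
\big(q(-1),\,q(1),\,\xi''(-1),\,\xi''(1),\,\xi(-1),\,\xi(0)\big)\in\mathbb C^6,
\]
defined by solving the initial value problem for \eqref{e1}--\eqref{e3}, is injective for
$\zeta\in D$. Its matrix is holomorphic in $\zeta$, and therefore has a holomorphic inverse
near $D$. This proves existence, uniqueness and holomorphy.

By \eqref{px} the solution with $\xi(0)=1$ has $\|p\|_\infty\le C$. Proposition \ref{main},
applied to a fixed multiple of it, gives
\[
Z_+(I_h-1)=p(1)+o(1)=p(-1)-KJ+o(1)=Z_--KJ+o(1),
\]
which is \eqref{conv}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm}.}
In this paragraph the constants in $O(\cdot)$ depend only on $U$. For $\zeta\in D$ we have
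$\zeta=R+O(R^{-1/2})$, hence $\zeta^{-1/2}=R^{-1/2}+O(R^{-2})$. By \eqref{Zas} and
\eqref{disk},
\[
Z_++Z_--KJ=S\zeta-(s_+^2+s_-^2)e^{\frac{\pi i}4}R^{-\frac12}-SR+O(R^{-2})
=S(\zeta-\zeta_0)+O(R^{-2}).
\]
Enlarge $T_*$ so that, for $T\ge T_*$, the last error is at most $S/(3R)$ and
$Z_+=s_+R+O(R^{-1/2})$ has no zero in $D$.

Now fix $T\ge T_*$, $m$ and $\lambda$. By \eqref{conv}, for all small $h$ we have on $\pa D$
\[
|Z_+I_h-S(\zeta-\zeta_0)|\le\frac{2S}{3R}<|S(\zeta-\zeta_0)| .
\]
By Rouch\'e's theorem, $Z_+I_h$ has a zero $\zeta\in D$, which must be a zero of $I_h$. The
corresponding admissible solution has $\xi(1)=0$, so \eqref{sub} solves
\eqref{ev}--\eqref{ns} with $c=h\zeta$. Since $\xi(0)=1$, Proposition \ref{main} shows that
$p\not\equiv0$, and hence $\rho\not\equiv0$. The disk $D$ is a compact subset of
$\{\im\zeta>0\}$ independent of $\eps$, so $\im c\approx\eps^{2/7}$. Finally, \eqref{cas} is
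the inequality $|\zeta-\zeta_0|\le R^{-1}$ multiplied by $T^{-1/3}$. \qed

\section{Appendix}

The Airy functions $\Ai$ and $\Bi$ are independent entire solutions of $f''=xf$. We use their
classical asymptotics \cite[\S9.7(ii)]{NIST}: for fixed $\delta>0$, as $|x|\to\infty$,
\begin{align}
\Ai(x)&=\frac1{2\sqrt\pi}\,x^{-\frac14}e^{-\frac23x^{3/2}}\big(1+O(|x|^{-\frac32})\big),
&&|\arg x|\le\pi-\delta,\label{Ai}\\
\Bi(x)&=\frac1{\sqrt\pi}\,x^{-\frac14}e^{\frac23x^{3/2}}\big(1+O(|x|^{-\frac32})\big),
&&|\arg x|\le\frac\pi3-\delta.\label{Bi}
\end{align}
All powers take their principal values.

\begin{lemma}\label{airy}
Let $s>0$, $\zeta\in\mathbb C$, $\CB=i\pa_z^2+sz-\zeta$ and
$\theta(z)=\Ai\big(e^{\frac{\pi i}6}s^{\frac13}(z-\zeta/s)\big)$.
\begin{itemize}
\item[(1)] We have $\CB\theta=0$, and $\theta,\theta'$ decay exponentially as $z\to+\infty$.
Every solution of $\CB\Omega=0$ with $(1+z)^{-3}\Omega\in L^2(0,\infty)$ is a multiple of
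$\theta$.
\item[(2)] There is $r=r(s)$ such that, in the region $|\zeta|>r$, $|\arg\zeta|<\pi/12$, the
function
\begin{equation}\label{Z}
Z(\zeta)=\frac{-is\,\theta'(0)}{\int_0^\infty\theta\dd z}
\end{equation}
has nonzero denominator and is holomorphic. With a constant depending only on $s$,
\begin{equation}\label{Zas}
Z(\zeta)=s\zeta-s^2e^{\frac{\pi i}4}\zeta^{-\frac12}+O(|\zeta|^{-2}).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Put $a=e^{\pi i/6}s^{1/3}$ and $x_0=e^{-5\pi i/6}s^{-2/3}\zeta$, so that
$\theta(z)=\Ai(x_0+az)$. Since $a^3=is$, the functions $\theta$ and $\Bi(x_0+az)$ span the
kernel of $\CB$. As $z\to+\infty$ we have $\arg(x_0+az)\to\pi/6$. By \eqref{Ai} and
\eqref{Bi}, the first function decays and the second grows faster than any exponential. By
the equation $\theta''$ decays exponentially, and hence so does $\theta'$. This proves (1).

Let $A_0=\Ai$. For $j=1,2$ let $A_j(x)$ be the integral of $A_{j-1}$ along the half line
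$x+a\mathbb R_+$. These are entire functions with $A_j'=-A_{j-1}$, and
\[
\int_0^\infty\theta\dd z=a^{-1}A_1(x_0),\qquad \int_0^\infty z\theta\dd z=a^{-2}A_2(x_0).
\]
Let $M_j(x)=\frac1{2\sqrt\pi}x^{-\frac14-\frac j2}e^{-\frac23x^{3/2}}$. We claim that, for
$|x|\ge1$ and $|\arg x+\frac{5\pi}6|\le\frac\pi{12}$,
\begin{equation}\label{Aj}
A_j(x)=M_j(x)\big(1+O(|x|^{-\frac32})\big),\qquad j=0,1,2.
\end{equation}
For $j=0$ this is \eqref{Ai}. Suppose that it holds for $j-1$. Since
$M_j'=-M_{j-1}(1+O(|x|^{-3/2}))$, we get $(A_j-M_j)'=O(|x|^{-3/2}|M_{j-1}|)$. On each ray of
the sector, $|e^{-\frac23x^{3/2}}|=e^{\kappa|x|^{3/2}}$ with $\frac29\le\kappa\le\frac23$, and
for real $\beta$,
\[
\int_1^{|x|}t^\beta e^{\kappa t^{3/2}}\dd t\le C_\beta|x|^{\beta-\frac12}e^{\kappa|x|^{3/2}} .
\]
Integration from $x/|x|$ to $x$ therefore gives
$A_j-M_j=O(1)+O(|x|^{-2}|M_{j-1}|)=O(|x|^{-3/2}|M_j|)$, as claimed.

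If $|\arg\zeta|<\pi/12$ and $|\zeta|$ is large, then \eqref{Aj} applies at $x_0$. So
$A_1(x_0)\ne0$ and $Z$ is holomorphic. Integrating $\CB\theta=0$ over $(0,\infty)$ gives
$i\theta'(0)=\int_0^\infty(sz-\zeta)\theta\dd z$. Hence
\[
Z=s\zeta-s^2\,\frac{A_2(x_0)}{aA_1(x_0)}
=s\zeta-s^2a^{-1}x_0^{-\frac12}\big(1+O(|\zeta|^{-\frac32})\big).
\]
Since $a^{-1}x_0^{-1/2}=e^{\pi i/4}\zeta^{-1/2}$, this is \eqref{Zas}.
\end{proof}

\end{document}
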